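\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\def\QED{\mbox{}\hfill$\Box$}

\begin{document}

\begin{center}
{\LARGE A short proof of the orbital stability of periodic\\[1ex]
waves for the defocusing Schr\"odinger equation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

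\begin{abstract}
Gallay and H\u{a}r\u{a}gu\c{s} proved that every periodic wave of the
defocusing cubic Schr\"odinger equation is orbitally stable in $H^1$
under perturbations that preserve its period and its Floquet
multiplier. We give an elementary proof of this theorem, including its
linear stability estimate. Completing a square shows that the second
variation of the energy is nonnegative on a hyperplane, and two
explicit test functions show that a negative direction is controlled
by the charge and the momentum. The argument involves only the wave
under study. It uses no elliptic integrals, no monotonicity of the
period, and no spectral or perturbation theory.
\end{abstract}

\noindent{\bf Keywords:} Nonlinear Schr\"odinger equation, periodic
waves, orbital stability, Riccati equation

\section{Introduction}\label{s:1}

We consider the defocusing cubic nonlinear Schr\"odinger (NLS) equation
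\begin{equation}\label{e:nls}
  \rmi U_t + U_{xx} - |U|^2U \,=\, 0~, \qquad x\in\R~,\quad t\in\R~,
\end{equation}
and its quasi-periodic travelling waves. The equation is invariant
under phase rotations, translations, Galilean boosts and dilations.
The last two symmetries bring any such wave to the form
$U(x,t)=\rme^{-\rmi t}W(x)$, where
\begin{equation}\label{e:ode}
  W'' + W - |W|^2W \,=\, 0~,
\end{equation}
and
\begin{equation}\label{e:WQ}
  W(x) \,=\, \rme^{\rmi px}Q_\per(2kx)~,
\end{equation}
with $p\in\R$, $k>0$, and $Q_\per$ of period $2\pi$. If $|W|$ is
constant, $W$ is a {\em plane wave}. Otherwise we call $W$ a {\em
periodic wave}, and it is then understood that $T=\pi/k$ is the {\em
minimal} period of $|W|$.

The stability of plane waves is classical \cite{Z}. Periodic waves were
treated by Gallay and H\u{a}r\u{a}gu\c{s}, first for small amplitudes
\cite{GH1} and then in general \cite{GH2}, by checking the two
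hypotheses of Grillakis, Shatah and Strauss \cite{GSS1,GSS2}. In
\cite{GH2} the Morse index of the wave is found by continuation from
the small-amplitude limit, which relies on the monotonicity of the
period and on a KAM nondegeneracy condition. The sign of a Hessian
determinant is then obtained from a long chain of inequalities between
elliptic integrals.

Later work has followed three lines. Bottman, Deconinck and Nivala
\cite{BDN} used the Lax pair and a higher conserved quantity to handle
subharmonic perturbations in $H^2$, and Gallay and Pelinovsky \cite{GP}
gave a direct proof of that result for real profiles. Gustafson, Le Coz
and Tsai \cite{GLT} recovered the $H^1$ result for real profiles from a
variational characterization and additional spectral information; the
minimization problem for complex profiles is studied in \cite{KLT}.
Finally, \cite{BMR,AR} give criteria for general nonlinearities in
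terms of the Hessian of an action integral, whose signature must then
be determined in each case. For the $H^1$ statement covering all waves,
we know of no proof other than that of \cite{GH2}.

Our purpose is to give a short, self-contained proof of that statement,
which is Theorem~1 in \cite{GH2}. Let $X=H^1_\per([0,2\pi],\C)$.

\begin{Theorem}\label{th:orbit}
{\rm (Gallay and H\u{a}r\u{a}gu\c{s})}
Let $W$ be a plane wave or a periodic wave solving \eqref{e:ode},
written as in \eqref{e:WQ} with $Q_\per\in X$. There are constants
$C_0,\epsilon_0>0$ with the following property. If $R\in X$ and
$\|R\|_X\le\epsilon_0$, and if $U(x,t)=\rme^{\rmi(px-t)}Q(2kx,t)$ is
the solution of \eqref{e:nls} with $Q(\cdot,0)=Q_\per+R$, then
\[
  \inf_{\phi,\xi\in[0,2\pi]}
  \|Q(\cdot,t)-\rme^{\rmi\phi}Q_\per(\cdot-\xi)\|_X
  \,\le\, C_0\|R\|_X \qquad\hbox{for all } t\in\R~.
\]
\end{Theorem}

\noindent{\bf Remarks}\\
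{\bf 1.} Two calculations replace the analysis of \cite{GH1,GH2}. The
first shows that the second variation is nonnegative once one real
component of the perturbation is set to zero at a minimum of $|W|$. It
comes down to the sign of the trace of a $2\times2$ matrix. The second
produces explicit preimages, under the second variation, of the
gradients of charge and momentum. The resulting determinant has the
right sign simply because $|W|^2$ takes its mean value somewhere. Real
and complex profiles are treated together. Apart from elementary
analysis, we quote only the well-posedness of the Cauchy problem.
\\[1mm]
{\bf 2.} The general framework is that of \cite{GSS2,GH2}. Completing a
square by means of a matrix Riccati equation goes back to Legendre and
Jacobi, see \cite{GF}; sums of squares for a higher-order functional of
NLS appear in \cite{GP}. Looking at the minimum of the modulus is
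suggested by the variational treatment of dark solitons in \cite{BGS}.
Explicit elements in the range of the second variation are a familiar
tool for equations of KdV type, see \cite{BH}. Adding the square of a
constraint to obtain a Lyapunov function is also standard
\cite{MS,St}. What we believe to be new is the matrix $A$ in the proof
of Proposition~\ref{th:hyper}, and the use of the pair \eqref{e:hdef}
to evaluate the determinant.

\medskip
Section~\ref{s:2} collects a few identities and two inequalities for
the profile. Theorem~\ref{th:orbit} is proved in Section~\ref{s:3}.

\section{Properties of the periodic waves}\label{s:2}

In this section $W$ is a periodic wave and $\rho=|W|^2$. By
\eqref{e:ode}, $W$ is smooth and there are real constants $J,E$ such
that
\begin{equation}\label{e:JE}
  \overline W W' \,=\, \tfrac12\rho'+\rmi J~, \qquad
  |W'|^2 \,=\, 2E-\rho+\tfrac12\rho^2~.
\end{equation}
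Taking the squared modulus of the first identity, and using
$\rho''=2|W'|^2+2\rho(\rho-1)$, we find
\begin{equation}\label{e:P}
  \rho'^2 \,=\, 2P(\rho)~, \qquad \rho'' \,=\, P'(\rho)~, \qquad
  \hbox{where}\quad P(y) \,=\, y^3-2y^2+4Ey-2J^2~.
\end{equation}

We translate $W$ so that $\rho$ is minimal at $x=0$. Then
$\Re(\overline WW')(0)=0$, so after a phase rotation we may assume that
\begin{equation}\label{e:norm}
  W(0) \,=\, r \,\ge\, 0~, \qquad W'(0) \,=\, \rmi\mu~, \qquad \mu\in\R~.
\end{equation}
Thus $J=r\mu$ and $4E=2\mu^2+2r^2-r^4$, which gives
\begin{equation}\label{e:S}
  P(y) \,=\, (y-r^2)\,S(y)~, \qquad S(y) \,=\, y^2-(2-r^2)y+2\mu^2~.
\end{equation}

\begin{Lemma}\label{th:range}
We have $\rho>r^2$ on $(0,T)$, and $\rho^2\le2\mu^2$ on $\R$. In
particular $\mu\ne0$.
\end{Lemma}

\noindent{\bf Proof.} If $\rho(x_0)=r^2$, then $\rho'(x_0)=0$, and
uniqueness for the equation $\rho''=P'(\rho)$ shows that $x_0$ is a
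period of $\rho$. As $T$ is minimal, $x_0\notin(0,T)$. Next, let
$y_*=\max\rho>r^2$. By \eqref{e:P} and \eqref{e:S}, $S$ is nonnegative
on $(r^2,y_*]$ and vanishes at $y_*$. Hence the other root of $S$ is at
least $y_*$, and the product $2\mu^2$ of the roots is at least $y_*^2$.
\QED

\medskip
We write $\av f=T^{-1}\int_0^Tf\dd x$, and we set
\[
  s \,=\, \av\rho \,>\, 0~, \qquad \nu \,=\, \av{(\rho-s)^2} \,>\, 0~,
  \qquad b \,=\, s(1-s)~.
\]

\begin{Lemma}\label{th:mean}
We have $4E=4s-3s^2-3\nu$, $\av{|W'|^2}=b-\nu$, and
\begin{equation}\label{e:key}
  J^2 \,\le\, s\,\bigl(b-\tfrac32\nu\bigr)~.
\end{equation}
In particular $s<1$.
\end{Lemma}

\noindent{\bf Proof.} The first identity says that
$\av{P'(\rho)}=\av{\rho''}=0$. The second follows from it by averaging
$|W'|^2$ in \eqref{e:JE}. Since $\rho$ takes the value $s$, we have
$P(s)\ge0$ by \eqref{e:P}. Eliminating $E$ gives
$P(s)=2sb-3s\nu-2J^2$, whence \eqref{e:key}. This forces $b>0$, so
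$s<1$. \QED

\section{Orbital stability}\label{s:3}

We identify $\C$ with the Euclidean plane, with scalar product
$z\cdot w=\Re(\overline zw)$, and we work in the real Hilbert space
\[
  Y \,=\, \bigl\{h\in H^1_\loc(\R,\C) \,\big|\,
  h(x+T)=\rme^{\rmi pT}h(x)\bigr\}~, \qquad
  \|h\|^2 \,=\, \int_0^T\bigl(|h'|^2+|h|^2\bigr)\dd x~,
\]
where $T=\pi/k$. Products $h_1\cdot h_2$ of elements of $Y$ are
$T$-periodic, so integrations by parts leave no boundary terms. The
charge, the momentum and the energy,
\[
  N(U)=\frac12\int_0^T|U|^2\dd x~,\quad
  M(U)=\frac12\int_0^T\rmi U'\cdot U\dd x~,\quad
  \EE(U)=\int_0^T\Bigl(\frac{|U'|^2}2+\frac{|U|^4}4\Bigr)\dd x~,
\]
are continuous polynomials on $Y$. The $L^2$ gradients of $N$ and $M$
at $U$ are $U$ and $\rmi U'$.

We use the following classical fact: {\em for each $U_0\in Y$,
Eq.~\eqref{e:nls} has a unique solution $U\in C(\R,Y)$ with
$U(0)=U_0$, and $N,M,\EE$ are constant along it.} See \cite{Bo,Ca} for
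$p=0$. The general case reduces to this one by writing
$U(x,t)=\rme^{\rmi(px-p^2t)}u(x-2pt,t)$.

Phase rotations and translations are isometries of $Y$ which preserve
$N,M,\EE$. The orbit of $W$ under these symmetries is compact, and we
denote the distance to it by
\[
  d(U) \,=\, \min_{\phi,\xi\in\R}\|U-\rme^{\rmi\phi}W(\cdot-\xi)\|~.
\]
The tangent space to the orbit at $W$ is
$Z=\mathrm{span}_\R\{\rmi W,W'\}$.

\begin{Proposition}\label{th:Uorbit}
There exist $C_1,\epsilon_1>0$ such that every solution $U\in C(\R,Y)$
of \eqref{e:nls} with $d(U(0))\le\epsilon_1$ satisfies
$d(U(t))\le C_1d(U(0))$ for all $t\in\R$.
\end{Proposition}

This implies Theorem~\ref{th:orbit}. Indeed, the map
$Q\mapsto\rme^{\rmi px}Q(2kx)$ is an isomorphism from $X$ onto $Y$. It
sends the orbit of $Q_\per$ onto that of $W$, and it sends $Q(\cdot,t)$
to $\rme^{\rmi t}U(t)$, while $d(\rme^{\rmi t}U(t))=d(U(t))$.

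Suppose now that $W$ is a periodic wave, normalized by \eqref{e:norm};
this changes neither $Y$ nor the orbit. Plane waves are dealt with in
the proof of Proposition~\ref{th:Uorbit}. By \eqref{e:ode}, $W$ is a
critical point of $\EE-N$. The second variation at $W$ is the symmetric
form
\[
  B(h_1,h_2) \,=\, \int_0^T\bigl(h_1'\cdot h_2'+Vh_1\cdot h_2\bigr)\dd x~,
  \qquad Vz \,=\, (2\rho-1)z+W^2\overline z~,
\]
and the associated operator is $H=-\partial_x^2+V$. A map
$z\mapsto az+\beta\overline z$ with $a\in\R$, $\beta\in\C$ is a real
symmetric $2\times2$ matrix of trace $2a$, and $V(x)$ is of this type.
By \eqref{e:ode} and its derivative, $H(\rmi W)=HW'=0$. Hence
$B(h_1,h_2)=0$ whenever $h_1\in Z$ and $h_2\in Y$.

\begin{Proposition}\label{th:hyper}
If $h\in Y$ and $\Re h(0)=0$, then $B(h,h)\ge0$, with equality only if
$h\in Z$.
\end{Proposition}

\noindent{\bf Proof.} Since $W'(0)=\rmi\mu\ne0$, we can subtract a real
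multiple of $W'$ from $h$ and assume that $h(0)=0$. Then $h(T)=0$ as
well, so $h\in H^1_0(0,T)$. We shall complete the square using the
element of $Z$ which vanishes at $0$, namely
\[
  K \,=\, rW'-\rmi\mu W~.
\]

On $(0,T)$ put $v=(\rho-r^2)^{1/2}>0$ and $a=v'/v$. By \eqref{e:P} and
\eqref{e:S} we have $2v'^2=S(\rho)$ and
$2v'^2+2vv''=\rho''=S(\rho)+v^2S'(\rho)$. Therefore
\begin{equation}\label{e:a}
  a'+a^2 \,=\, \frac{v''}v \,=\, \frac12S'(\rho) \,=\, \rho-1+\frac{r^2}2~.
\end{equation}
From \eqref{e:ode} and \eqref{e:JE}, with $J=r\mu$, we get
\[
  \overline WK \,=\, rvv'-\rmi\mu v^2~, \qquad
  \overline WK' \,=\, r(\rho^2-\rho+\mu^2)-\rmi\mu vv'~,
\]
and consequently
\[
  \overline W(K'-aK) \,=\, r\bigl(\rho^2-\rho+\mu^2-\tfrac12S(\rho)\bigr)
  \,=\, \tfrac12r\rho v^2~.
\]
As $|\overline WK|\ge|\mu|v^2>0$, the function
$\beta=(K'-aK)/\overline K$ is smooth on $(0,T)$, and
Lemma~\ref{th:range} gives
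\begin{equation}\label{e:beta}
  |\beta|^2 \,\le\, \frac{r^2\rho^2}{4\mu^2} \,\le\, \frac{r^2}2~.
\end{equation}

Define symmetric matrices $A(x)$ and $D(x)$ on $(0,T)$ by
\[
  Az \,=\, az+\beta\overline z~, \qquad D \,=\, V-A'-A^2~.
\]
By construction $K'=AK$. Thus $VK=K''=(A'+A^2)K$, that is, $DK=0$. On
the other hand $\tr A^2=2(a^2+|\beta|^2)$, so \eqref{e:a} and
\eqref{e:beta} yield
\[
  \tfrac12\tr D \,=\, 2\rho-1-(a'+a^2)-|\beta|^2
  \,=\, \rho-\frac{r^2}2-|\beta|^2 \,\ge\, \rho-r^2 \,>\, 0~.
\]
The two eigenvalues of $D(x)$ are therefore $0$ and $\tr D(x)>0$. Hence
$D(x)$ is nonnegative, with kernel $\R K(x)$.

For $u\in C_c^\infty(0,T)$, integrating
$(Au\cdot u)'=A'u\cdot u+2Au\cdot u'$ gives
\[
  B(u,u) \,=\, \int_0^T\bigl(|u'-Au|^2+Du\cdot u\bigr)\dd x~.
\]
The integrand is nonnegative. Restricting the integral to a compact
interval $I\subset(0,T)$ and letting $u\to h$ in $H^1_0(0,T)$, we obtain
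\[
  B(h,h) \,\ge\, \int_I\bigl(|h'-Ah|^2+Dh\cdot h\bigr)\dd x \,\ge\, 0~.
\]
If $B(h,h)=0$, both terms vanish almost everywhere in $(0,T)$. The
second gives $h=fK$ with $f$ real, and the first then gives $f'K=0$. So
$f$ is constant and $h\in Z$. \QED

\medskip
The second ingredient is a negative direction of $B$ which is
controlled by $N$ and $M$.

\begin{Proposition}\label{th:neg}
There exist a smooth function $\psi\in Y$ and real numbers
$\alpha_1,\alpha_2$ such that $H\psi=\alpha_1W+\alpha_2\,\rmi W'$ and
$B(\psi,\psi)=-1$.
\end{Proposition}

We prove this at the end of the section, and first deduce the stability
estimate.

\medskip\noindent{\bf Proof of Proposition~\ref{th:Uorbit}.}
{\bf 1.} We construct a polynomial $F$ in $N,M,\EE$ such that
\begin{equation}\label{e:F}
  F(W)=0~, \qquad F'(W)=0~, \qquad
  F''(W)[h,h]>0 \quad\hbox{for all } h\in Y\setminus Z~.
\end{equation}
For a periodic wave, let $G=\alpha_1N+\alpha_2M$, so that
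$G'(W)h=B(\psi,h)$, and set
\[
  F(U) \,=\, (\EE-N)(U)-(\EE-N)(W)+\bigl(G(U)-G(W)\bigr)^2~.
\]
The first two conditions in \eqref{e:F} are clear. Since
$B(\psi,\psi)<0$, Proposition~\ref{th:hyper} shows that
$\Re\psi(0)\ne0$. Any $h\in Y$ can thus be written as $h=u+\tau\psi$
with $\tau\in\R$ and $\Re u(0)=0$. With $\sigma=B(\psi,u)$ we find
\[
  F''(W)[h,h] \,=\, B(h,h)+2B(\psi,h)^2
  \,=\, B(u,u)+(\tau-\sigma)^2+\sigma^2~.
\]
By Proposition~\ref{th:hyper}, this is positive unless $\tau=0$ and
$u\in Z$.

For a nonzero plane wave, $\rho$ is a positive constant and
$W'=\rmi qW$ for some $q\in\R$. We take
\[
  F(U) \,=\, \int_0^T\Bigl(\tfrac12|U'-\rmi qU|^2
  +\tfrac14(|U|^2-\rho)^2\Bigr)\dd x~,
\]
which is an affine function of $N,M,\EE$. Here
$F''(W)[h,h]=\int_0^T(|h'-\rmi qh|^2+2(W\cdot h)^2)\dd x$ vanishes only
for $h\in\R\,\rmi W=Z$, so \eqref{e:F} holds. For $W=0$ we take
$F=\EE+N$.

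\smallskip\noindent
{\bf 2.} In all cases $F''(W)[h,h]=\|h\|^2+\kappa(h)$, where $\kappa$
is sequentially weakly continuous on $Y$, because $Y$ embeds compactly
in $L^2(0,T)$. It follows that, for some $c>0$,
\begin{equation}\label{e:coer}
  F''(W)[h,h] \,\ge\, 4c\,\|h\|^2 \qquad\hbox{for all } h\in Z^\perp~,
\end{equation}
where $Z^\perp$ is the orthogonal complement of $Z$ in $Y$. Otherwise
there would be unit vectors $h_n\in Z^\perp$ with
$F''(W)[h_n,h_n]\to0$, converging weakly to some $h\in Z^\perp$. Then
$\kappa(h)=-1$, so $h\ne0$ and $F''(W)[h,h]=\|h\|^2-1\le0$, in
contradiction with \eqref{e:F}.

\smallskip\noindent
{\bf 3.} Let $U\in Y$. After applying a symmetry, which changes neither
$F(U)$ nor $d(U)$, we have $d(U)=\|h\|$ with $h=U-W$. Minimality with
respect to $\phi$ and $\xi$ gives $h\in Z^\perp$. By Taylor's formula,
\eqref{e:F} and \eqref{e:coer}, there are constants $\delta>0$ and
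$C\ge c$ such that
\[
  c\,d(U)^2 \,\le\, F(U) \,\le\, C\,d(U)^2
  \qquad\hbox{whenever } d(U)\le\delta~.
\]
Set $C_1=(C/c)^{1/2}$ and $\epsilon_1=\delta/(2C_1)$, and assume that
$d(U(0))\le\epsilon_1$. Since $F$ is conserved, the inequality
$d(U(t))\le\delta$ implies $d(U(t))\le C_1d(U(0))\le\delta/2$. As
$t\mapsto d(U(t))$ is continuous, this bound holds for all $t\in\R$.
\QED

\medskip\noindent{\bf Proof of Proposition~\ref{th:neg}.}
The function $g(x)=\int_0^x(\rho(y)-s)\dd y$ is $T$-periodic, so
\begin{equation}\label{e:hdef}
  \psi_1 \,=\, \rmi W'-\tfrac12\,g\,\rmi W~, \qquad
  \psi_2 \,=\, gW'+(2-s-\rho)W
\end{equation}
belong to $Y$. We claim that
\begin{equation}\label{e:Hpsi}
  H\psi_1 \,=\, -3J\,W-s\,\rmi W'~, \qquad
  H\psi_2 \,=\, 6(b-\nu)\,W+2J\,\rmi W'~.
\end{equation}
To check this, note that $H(fu)=fHu-2f'u'-f''u$ for real $f$, that
$H(\rmi u)=\rmi Hu-2\rmi W^2\overline u$, and that $HW=2\rho W$.
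Moreover, the first identity in \eqref{e:JE} gives
\[
  W^2\overline{W'}=(\tfrac12\rho'-\rmi J)W~, \qquad
  \rho W'=(\tfrac12\rho'+\rmi J)W~, \qquad
  \rho'W'=2J\,\rmi W'+2|W'|^2W~.
\]
Using these relations and $H(\rmi W)=HW'=0$, we compute
\begin{align*}
  H(\rmi W') &= -\rho'\,\rmi W-2JW~,\\
  H(g\,\rmi W) &= -\rho'\,\rmi W-2(\rho-s)\,\rmi W'
   \,=\, -2\rho'\,\rmi W+2JW+2s\,\rmi W'~,\\
  H(gW') &= -\rho'W'-2(\rho-s)(\rho-1)W~,\\
  H\bigl((2-s-\rho)W\bigr) &= 2\rho'W'+\bigl(P'(\rho)+2\rho(2-s-\rho)\bigr)W~.
\end{align*}
The first two lines give the formula for $H\psi_1$. The last two add up
to
\[
  H\psi_2 \,=\, \rho'W'+(4E-2s+2\rho-\rho^2)W
  \,=\, 2J\,\rmi W'+(8E-2s)W~,
\]
and $8E-2s=6(b-\nu)$ by Lemma~\ref{th:mean}. This proves
\eqref{e:Hpsi}.

Next, $W\cdot W'=\frac12\rho'$ and $W\cdot\rmi W'=-J$, and an
integration by parts gives $\av{g\rho'}=-\nu$. Setting
$m=b-\frac34\nu$ and using $\av{|W'|^2}=b-\nu$, we obtain
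\begin{align*}
  \av{W\cdot\psi_1} &= -J~, &
  \av{W\cdot\psi_2} &= -\tfrac12\nu+(2-s)s-(s^2+\nu) \,=\, 2m~,\\
  \av{\rmi W'\cdot\psi_1} &= b-\nu+\tfrac14\nu \,=\, m~, &
  \av{\rmi W'\cdot\psi_2} &= -2J(1-s)~.
\end{align*}
Together with \eqref{e:Hpsi}, this shows that
\begin{equation}\label{e:gram}
  \bigl(B(\psi_i,\psi_j)\bigr)_{i,j=1,2} \,=\, T
  \begin{pmatrix} -3J & -s\\ 6(b-\nu) & 2J\end{pmatrix}
  \begin{pmatrix} -J & 2m\\ m & -2J(1-s)\end{pmatrix}~.
\end{equation}
By \eqref{e:key}, and since $s<1$, the determinants of the two factors
satisfy
\begin{align*}
  6\bigl(s(b-\nu)-J^2\bigr) &\,\ge\, 3s\nu \,>\, 0~,\\
  2\bigl((1-s)J^2-m^2\bigr) &\,\le\,
  2b\bigl(b-\tfrac32\nu\bigr)-2\bigl(b-\tfrac34\nu\bigr)^2
  \,=\, -\tfrac98\nu^2 \,<\, 0~.
\end{align*}
The symmetric matrix \eqref{e:gram} thus has negative determinant, and
some real linear combination $\psi$ of $\psi_1,\psi_2$ satisfies
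$B(\psi,\psi)=-1$. By \eqref{e:Hpsi}, $H\psi$ is a real linear
combination of $W$ and $\rmi W'$. This proves
Proposition~\ref{th:neg}, and with it Theorem~\ref{th:orbit}. \QED

\end{document}
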